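# The Lyness Recurrence: Jacobians and Liouville Integrability

Claude

*Autonomous unpublished manuscript*

**§0. Introduction.** Fix an integer $k\ge3$ and a complex number $a$, and put $g=\lfloor k/2\rfloor$, $m=k-g$. The $k$-step Lyness recurrence is
$$x_nx_{n+k}=a+x_{n+1}+\cdots+x_{n+k-1},\tag{0.1}$$
and its solutions are the orbits of the birational map
$$h(x_1,\dots,x_k)=\left(x_2,\dots,x_k,\frac{a+x_2+\cdots+x_k}{x_1}\right).\tag{0.2}$$
By an *integral* we mean an $h$-invariant rational function. We call $h$ *Liouville integrable* if it preserves a Poisson bracket on $\mathbf C(x_1,\dots,x_k)$, of some generic rank $2n$, and has $k-n$ independent integrals in involution.

For $k=2,3$ the generic orbits lie on elliptic curves, and the dynamics is well understood (see [BC], [CGM1]). For larger $k$, Gao, Kato and Ito [GKI] found a third integral and conjectured that the number of independent integrals is $m$. Bedford and Kim [BK] proved that the degree of $h^n$ grows quadratically for $k>3$, and they derived the known integrals from the singularities of $h$. In [GRT] the recurrence was related to the Hirota–Miwa equation. Tran, van der Kamp and Quispel [TKQ1] constructed $m$ independent integrals from a Lax pair and conjectured that $h$ is Liouville integrable for every $k$; see [GRW] for a recent account. Here we settle this conjecture:

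**Theorem 0.1.** *The map $h$ is Liouville integrable if and only if $k$ is odd or $a=(k-1)/2$. In the remaining cases $h$ preserves no rational symplectic form.*

So the conjecture is true in odd dimensions, and in each even dimension $k\ge4$ it fails for all but one value of $a$. The obstruction concerns rational brackets: real-analytic ones exist near generic real invariant tori (see the end of §5). To prove Theorem 0.1 we first solve the recurrence, for all $k$ and $a$.

**Theorem 0.2.** *There are independent integrals $K,p_2,\dots,p_m$, given explicitly in §1, whose generic level set is birational to the Jacobian of the genus $g$ curve*
$$y^2=\bigl(1+(K+k-a)z+p_2z^2+\cdots+p_mz^m\bigr)^2-4Kz(1+z)^k$$
*if $k$ is even, and to two copies of this Jacobian if $k$ is odd. If $k$ is even, $h$ acts by a translation. If $k$ is odd, $h$ interchanges the two copies, and $h^2$ acts by a translation.*

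In particular, $h$ always commutes with $g$ independent, commuting rational vector fields. One such field was found in [CGM2]. Next we show that the translation generates a Zariski dense subgroup. This gives the upper bound in the conjecture of [GKI], with no exceptional values of $a$:

**Theorem 0.3.** *If $k\ge4$, the field of integrals of $h$ is $\mathbf C(K,p_2,\dots,p_m)$.*

Finally we consider positive solutions, which were studied for general $k$ in [BR] and [CGM2]. For $k=4,5$, it was shown in [CGM2] that a component of a level set is a torus if the integrals are transversal along it. The number of components, the singular levels, and the dynamics on the tori were left open.

**Theorem 0.4.** *Let $a\ge0$. Every nonempty level set of $(K,p_2,\dots,p_m)$ in $\mathbf R_{>0}^k$ is either a real-analytic torus of dimension at most $g$ on which $h$ is conjugate to a rotation, or (for odd $k$ only) a pair of such tori, interchanged by $h$ and rotated by $h^2$. Thus every positive solution of (0.1) is quasi-periodic. If $k\ge4$, the periodic points are dense in $\mathbf R^k_{>0}$, and almost every orbit is dense in a level set of dimension $g$.*

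In §§1–2 we write $h$ in Lax form and apply the classical Jacobi–Mumford correspondence between polynomial matrices and divisors [M2]. A close precedent is [HRV], where maps arising from Stieltjes continued fractions are linearized on hyperelliptic Jacobians. In §3 we express the variation of periods as multiplication in an algebra of dimension $g+1$, and we deduce Theorem 0.3. In §4 we use the same algebra to show that an invariant 2-form is essentially unique up to a factor, in the spirit of the cubic condition of [DM], and we determine when it can be closed. The symplectic forms we obtain are of the type used in [KP]. Theorem 0.4 is proved in §5, where the last step adapts a monodromy argument from [ACZ].

**§1. The Lax matrix.** Write $s=a+x_1+\cdots+x_k$, and let $x_{k+1}$ be the last coordinate of $h(x)$. With a spectral parameter $z$, we set
$$L(t)=\begin{pmatrix}1&1/t\\-(1+t)z&(1+t)/t\end{pmatrix},\qquad G(s)=\begin{pmatrix}1&-1\\ sz&0\end{pmatrix},$$
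$$M_x=G(s)L(x_k)\cdots L(x_1)=\begin{pmatrix}A&B\\C&D\end{pmatrix}.\tag{1.1}$$
We work on the set $X\subset\mathbf C^k$ where $s\neq0$, all $x_j\ne0,-1$, and $1+x_j+x_{j+1}\ne0$ for $1\le j<k$.

**Lemma 1.1.** *We have $M_{h(x)}L(x_1)=L(x_1)M_x$.*

*Proof.* Since $s=x_1(1+x_{k+1})$ and $s\circ h=x_{k+1}(1+x_1)$, both $G(s\circ h)L(x_{k+1})$ and $L(x_1)G(s)$ are equal to
$$\begin{pmatrix}1+(1+x_{k+1})z&-1\\ x_{k+1}(1+x_1)z&(1+x_1)z\end{pmatrix}.$$
Now multiply on the right by $L(x_k)\cdots L(x_1)$. $\square$

Let us say that a matrix of rational functions of $z$ has *weight* $\le n$ if its diagonal entries have degree $\le n/2$, its upper right entry has degree $\le(n-1)/2$, and its lower left entry has degree $\le(n+1)/2$. These bounds add under multiplication. The matrices $L$ and $G$ have weight $\le1$. Since $\det L(t)=(1+z)(1+t)/t$, the inverse $L^{-1}$ has weight $\le-1$.

Let $\mathcal M$ be the variety of polynomial matrices $M$ of weight $\le k+1$ such that, for some $K\ne0$,
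$$M(0)=\begin{pmatrix}1&-1\\0&0\end{pmatrix},\quad \det M=Q:=Kz(1+z)^k,\quad \operatorname{tr}M=P:=1+p_1z+\cdots+p_mz^m,\tag{1.2}$$
where $p_1=K+k-a$. The weight condition says that $\deg A,\deg D\le m$, $\deg B\le g$, and $\deg C\le g+1$.

**Lemma 1.2.** *For $x\in X$ we have $M_x\in\mathcal M$, with $K=s\prod(1+1/x_j)$.*

*Proof.* Only $M_x(0)$ and $p_1$ need to be checked. For later use we treat $s$ as an independent variable. At $z=0$ each $L(t)$ is upper triangular and fixes the row $(1,-1)$ and the column $(1,0)^t$. This gives $M_x(0)$. It also shows that the upper right entry of $L(x_k)\cdots L(x_1)$ at $z=0$ is $\prod(1+1/x_j)-1$. When we differentiate the trace at $z=0$, the factor $G$ therefore contributes $K-s$, and $L(x_j)$ contributes $1+x_j$. So
$$p_1=K+k-s+x_1+\cdots+x_k,\tag{1.3}$$
which equals $K+k-a$ exactly when $s=a+\sum x_j$. $\square$

By Lemma 1.1, $K,p_2,\dots,p_m$ are integrals. At $z=-1$ we have $L(t)=\binom1{1+t}(1,\,1/t)$, so
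$$M_x(-1)=-\prod_{j<k}\frac{1+x_j+x_{j+1}}{x_{j+1}}\ \binom{x_k}{s}\,(1,\,1/x_1).\tag{1.4}$$
Thus $K$ and $-P(-1)$ are the first two integrals of [BK, §6].

**Lemma 1.3.** *The map $x\mapsto M_x$ is an isomorphism of $X$ onto a Zariski open subset of $\mathcal M$.*

*Proof.* Given $M_0\in\mathcal M$, we remove one factor at a time. If the kernel of $M_{j-1}(-1)$ is spanned by a vector $(1,-x_j)^t$ with $x_j\ne0,-1$, we put $M_j=M_{j-1}L(x_j)^{-1}$. This is a polynomial matrix, because $L(x_j)$ has the same kernel at $z=-1$. Its determinant is a nonzero constant times $z(1+z)^{k-j}$, so $M_j(-1)$ is singular for $j<k$. Hence the procedure can be carried out $k$ times on a Zariski open subset of $\mathcal M$, and there the $x_j$ are regular functions.

If $M_0=M_x$ with $x\in X$, then (1.4), applied to the partial products, shows that the procedure succeeds and returns $x$. Conversely, whenever it succeeds, $M_k$ is a polynomial matrix of weight $\le1$ with $M_k(0)=M_0(0)$. So $M_k=G(s)$ for some $s$, and (1.3) gives $s=a+\sum x_j$. $\square$

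The entries $A$ and $B$ of $M_x$ do not depend on $a$.

**Lemma 1.4.** *If all $x_j>0$, then $B$ has $g$ simple roots $0<z_1<\cdots<z_g$, and the numbers $A(z_i)$ are nonzero and alternate in sign.*

*Proof.* The function $-A/B$ is obtained from $R=1$ by applying the substitutions
$$R\mapsto \frac{t(R+(1+t)z)}{1+t-R},\qquad t=x_k,\dots,x_1.$$
For $-1\le z\le0$ these preserve the inequality $R\le1$, so there is no pole in this interval. Put $\lambda=1+z$, $c_j=x_j(1+x_j)$, $\nu_j=1+x_j+x_{j+1}$ for $j<k$, and $\nu_k=x_k$. The substitutions give
$$x_1-\frac AB=\cfrac{c_1\lambda}{\nu_1-\cfrac{c_2\lambda}{\nu_2-\cdots-\cfrac{c_k\lambda}{\nu_k}}}.$$
This Stieltjes fraction is a positive multiple of the $(1,1)$ entry of $\lambda(1-\sqrt\lambda\,J)^{-1}$, where $J$ is a symmetric tridiagonal $k\times k$ matrix with zero diagonal and positive entries next to it. The spectrum of $J$ is simple and symmetric about $0$. So the fraction equals $\sum m_i\lambda/(1-t_i\lambda)$ with $m_i>0$ and distinct $t_i\ge0$, exactly $g$ of which are nonzero. Thus $A/B$ has $g$ simple poles in $z>0$, with residues of one sign. Since $\deg B\le g$, the Lemma follows. $\square$

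**§2. Jacobians.** Let $\mathcal B$ be the space of parameters $(K,p_2,\dots,p_m)$ with $K\ne0$. If $k$ is odd, let $\alpha$ and $\delta$ be the coefficients of $z^m$ in $A$ and $D$. Then $\alpha+\delta=p_m$ and $\alpha\delta=K$, so the choice of $\delta$ defines an irreducible double cover $\tilde{\mathcal B}$ of $\mathcal B$. The part of top weight is diagonal for $M_x$ and antidiagonal for $L$, so by Lemma 1.1 the map $h$ interchanges $\alpha$ and $\delta$. If $k$ is even, we put $\tilde{\mathcal B}=\mathcal B$.

A point $b\in\tilde{\mathcal B}$ defines the spectral curve
$$\mu^2-P\mu+Q=0,\qquad\text{or}\qquad y^2=F:=P^2-4Q,\quad y=2\mu-P.\tag{2.1}$$
A bar will denote the involution $y\mapsto-y$.

**Lemma 2.1.** *The set $S\subset\tilde{\mathcal B}$ where $P(-1)\ne0$ and $F$ has $k+1$ simple roots is nonempty and Zariski open.*

*Proof.* Since $m\ge2$, we have $P(-1)\ne0$ and $\deg F=k+1$ generically. The curves (2.1) belong to the linear system spanned by $\mu^2-(1+(k-a)z)\mu$, by $z((1+z)^k-\mu)$, and by the $z^j\mu$ with $2\le j\le m$, and they fill an open subset of it. Its base points in the affine plane are $(z,\mu)=(0,0)$, $(0,1)$ and $(-1,0)$, and generically $y\ne0$ at these points. By Bertini's theorem the generic affine curve is smooth. $\square$

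Let $\mathcal M^0\subset\mathcal M$ be the open set where $B$ has $g$ distinct roots $z_i$. These are nonzero because $B(0)=-1$, and the points $(z_i,\mu_i)=(z_i,D(z_i))$ lie on (2.1).

**Lemma 2.2.** *The map $M\mapsto(b,\{(z_i,\mu_i)\})$ identifies $\mathcal M^0$ with the space of pairs consisting of a point $b\in\tilde{\mathcal B}$ and a set of $g$ points of (2.1) with distinct nonzero $z$-coordinates.*

*Proof.* We construct the inverse. The polynomial $B$ is determined by its roots and $B(0)=-1$. Interpolation determines $D$ from $D(0)=0$, $D(z_i)=\mu_i$ and, for odd $k$, the coefficient $\delta$. Then $A=P-D$, and $C=(AD-Q)/B$ is a polynomial of degree $\le g+1$ which vanishes at $0$. $\square$

We will need the next Lemma for some singular curves too. Suppose that $F$ is not a square, $\deg F\ge2g+1$, and $P(-1)\ne0$. Let $\Gamma$ be the compact Riemann surface of (2.1), and let $q$ be the point $(z,\mu)=(-1,0)$. If $\deg F=2g+1$, let $\infty$ be the unique point over $z=\infty$. Otherwise $k$ is odd and $\alpha\ne\delta$, and we let $\infty$ be the point where $\mu\sim\delta z^m$. If $M_x\in\mathcal M^0$, let $\mathcal D(x)$ be the sum of those points $(z_i,\mu_i)$ for which $z_i$ is not a multiple root of $F$.

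**Lemma 2.3.** *In this situation, suppose that $x$ and $h(x)$ lie in $X$ and that their matrices lie in $\mathcal M^0$. Let $\phi=(\mu-A)/B$ and $\theta=1+\phi/x_1$. Then*
$$\operatorname{div}\theta=\mathcal D(h(x))+q-\mathcal D(x)-\infty.\tag{2.2}$$

*Proof.* We have $\phi=(y+D-A)/(2B)$ and $F(z_i)=(D-A)^2(z_i)$. If $z_i$ is not a multiple root of $F$, it follows that the only pole of $\phi$ over $z_i$ is a simple pole at $(z_i,\mu_i)$. If $z_i$ is a multiple root, there is no pole over it. So $\mathcal D(x)$ is the polar divisor of $\phi$ over finite $z$.

The column $(1,\phi)^t$ is the eigenvector of $M_x$ with eigenvalue $\mu$. Marking the objects attached to $h(x)$ with a $+$, we get from Lemma 1.1
$$L(x_1)\binom1\phi=\theta\binom1{\phi^+}.$$
For finite $z\neq-1$ the matrix $L(x_1)$ is invertible, and comparing pole orders gives (2.2) there. Now take the determinant of this equation and its conjugate. Since $\phi-\bar\phi=y/B$, we obtain
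$$\theta\bar\theta=(1+1/x_1)(1+z)B^+/B.$$
By (1.4), $B$ and $B^+$ do not vanish at $-1$, and $\phi(q)=-x_1$. So the part of $\operatorname{div}\theta$ over $z=-1$ is $q$. The same formula shows that the part over $z=\infty$ has degree $-1$. If there are two points at infinity, then $\mu-A\sim(\delta-\alpha)z^{g+1}$ at the point $\infty$, so $\theta$ has a simple pole there. $\square$

*Proof of Theorem 0.2.* Let $\mathcal C\to S$ be the family of compact curves $\Gamma$, which have genus $g$, and let $\mathcal J\to S$ be the family of their Jacobians. By Lemmas 1.3 and 1.4, a nonempty Zariski open subset of $X$ is identified with an open subset of $\mathcal M^0$. It has dimension $k=m+g$, and all fibers of $\mathcal M^0\to\tilde{\mathcal B}$ have dimension $g$, so it dominates $\tilde{\mathcal B}$. Over $S$, Lemma 2.2 identifies $\mathcal M^0$ with an open subset of the $g$-th relative symmetric power of $\mathcal C$, which is irreducible. By Jacobi inversion,
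$$x\mapsto\bigl(b,\ [\mathcal D(x)-g\infty]\bigr)$$
is a birational map from $\mathbf C^k$ to $\mathcal J$.

If $k$ is even, (2.2) shows that $h$ is translation by $[\infty-q]$. If $k$ is odd, $h$ interchanges $\alpha$ and $\delta$, and so it interchanges the roles of $\infty$ and $\bar\infty$. In both cases $\infty+\bar\infty\sim q+\bar q$, so $h^2$ is translation by the section
$$\tau=[\bar q-q].\qquad\square$$

**§3. Integrals.** Let $d_S$ denote the differential in the parameters, with $z$ held fixed. We introduce
$$\kappa=\frac{dK}{2K},\qquad \Theta=d_SP-P\kappa,\qquad N=2z(1+z)P'-(1+(k+1)z)P.$$
With $p_0=1$, and $p_j=0$ outside $0\le j\le m$, these are
$$\begin{aligned}\Theta&=-\kappa+(2K-p_1)\kappa\,z+\sum_{j\ge2}(dp_j-p_j\kappa)z^j,\\ N&=\sum_j\bigl((2j-1)p_j+(2j-k-3)p_{j-1}\bigr)z^j.\end{aligned}\tag{3.1}$$
At a root of $F$ we have $P^2=4Q$, and therefore
$$d_SF=2P\Theta,\qquad z(1+z)F'=PN.\tag{3.2}$$

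We treat the two parities together by the following convention. *If $k$ is even, $T$ is the tangent space of $S$, and $c=k-1-2a$. If $k$ is odd, $T$ is the kernel of $dK$, and $c=0$.* In both cases $\dim T=g$.

For generic parameters $\deg N=g+1$ by (3.1). The polynomials $\partial N/\partial K=z(1+(1-k)z)$ and $\partial N/\partial p_2=z^2(3+(3-k)z)$ have no common root except $0$, and $N(0)=-1$. So the generic $N$ has simple roots and is prime to $1-cz$. It is prime to $F$ by (3.2), and $N(-1)=kP(-1)$. We shrink $S$ so that $N$ has $g+1$ simple roots and is prime to $z(1+z)(1-cz)F$.

Consider the algebra $\mathcal A=\mathbf C[z]/(N)$. Its elements may be viewed as polynomials of degree $\le g$, or as functions on the roots of $N$. The functional
$$\Lambda(u)=\sum_{N(\xi)=0}\frac{u(\xi)}{N'(\xi)}$$
gives a nondegenerate pairing $\Lambda(u_1u_2)$, and its kernel consists of the polynomials of degree $<g$. We will use the two units
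$$r=\frac{1-cz}{z^2},\qquad w=\frac z{(1+z)F}.$$

**Lemma 3.1.** *The formula*
$$\sigma_0=\frac{(1-cz)\Theta-N\kappa}{z^2}\tag{3.3}$$
*defines an isomorphism from $T$ to the polynomials of degree $<g$. The map $\Theta:T\to\mathcal A$ is injective, and the orthogonal complement of its image is $\mathbf Cr$.*

*Proof.* In $\mathcal A$ we have $\sigma_0=r\Theta$, so the second statement follows from the first. If $k$ is odd, then $\sigma_0=\sum_{j=2}^{g+1}z^{j-2}dp_j$ on $T$. If $k$ is even, the numerator of (3.3) has degree $\le g+1$ and no constant term, and its coefficient of $z$ is $(2K-2p_1+k+1+c)\kappa=0$. So $\sigma_0$ is a polynomial of degree $<g$. By (3.1), $\Theta$ maps $T$ injectively to the polynomials of degree $\le g$, so $\sigma_0$ is injective. $\square$

We identify $u\in\mathcal A$, $\deg u\le g$, with the differential
$$\frac{u\,dz}{(1+z)y}.$$
In this way $\mathcal A$ becomes the space of differentials on $\Gamma$ with at most simple poles at $q$ and $\bar q$. The holomorphic differentials form the hyperplane $E=\{u(-1)=0\}$. Let $\nabla$ be the Gauss–Manin connection, and let $\langle\ ,\ \rangle$ be the cup product on $H=H^1(\Gamma,\mathbf C)$. In our family, Rauch's variational formula takes the following form.

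**Lemma 3.2.** *Let $u_1$ be a local holomorphic section of $\mathcal A$ with constant residues, and let $u_2\in E$ and $v\in T$. Then $\nabla_vu_1\in H$, and up to a nonzero universal constant*
$$\langle\nabla_vu_1,u_2\rangle=\Lambda\bigl(w\,\Theta(v)\,u_1u_2\bigr).\tag{3.4}$$

*Proof.* We represent $\nabla_vu_1$ by differentiating with $z$ fixed. The result is regular at $q$, $\bar q$ and infinity. At a root $e$ of $F$ we use the coordinate $y$, for which $dz=2y\,dy/F'$. The principal part of the derivative, and the leading term of the differential $u_2$, are
$$-\frac{u_1\,\partial_vF}{(1+e)F'}\,\frac{dy}{y^2}\qquad\text{and}\qquad\frac{2u_2}{(1+e)F'}\,dy.$$
By the residue formula for the cup product, the left side of (3.4) is a constant times
$$\sum_{F(e)=0}\frac{u_1u_2\,\partial_vF}{(1+e)^2F'^2}=2\sum_{F(e)=0}\operatorname{Res}_e\frac{w\,\Theta(v)u_1u_2}{N}\,dz,$$
where we used (3.2). The form on the right is regular at $-1$ because $u_2(-1)=0$, and it is $O(z^{-2})\,dz$ at infinity. Its remaining poles are at the roots of $N$, so the residue theorem gives (3.4). $\square$

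By Lemma 3.1, if (3.4) vanishes for all $v\in T$, then
$$u_1u_2\in\mathbf C\cdot r/w.\tag{3.5}$$

**Theorem 3.3.** *If $k\ge4$, the multiples of $\tau$ are Zariski dense in the geometric generic fiber of $\mathcal J$. Further, $\mathcal J$ has no fixed part over any finite cover of $S$.*

*Proof.* Suppose the multiples are not dense. After passing to a finite cover of an open subset of $S$, some multiple $n\tau$, $n\ge1$, lies in a proper abelian subscheme $\mathcal J'$, which may be zero. We work over a small ball. Let $H''\subset H$ be the annihilator of the first homology of the fiber of $\mathcal J'$, and let $H'$ be its orthogonal complement. By Poincaré reducibility $H=H'\oplus H''$ is a flat splitting, and $E=E'\oplus E''$ accordingly. Here $E''\ne0$ is Lagrangian in $H''$.

Choose a holomorphically varying $\Omega\in\mathcal A$ with residues $\pm1$, and an arc $\gamma$ from $q$ to $\bar q$. The periods of $\Omega$ on $\Gamma-\gamma$ define a class $[\Omega]\in H$. The reciprocity law gives $\langle[\Omega],u\rangle=\pm2\pi i\int_\gamma u$ for $u\in E$. Since $n\tau\in\mathcal J'$, integration over $\gamma$ agrees on $E''$ with integration over a locally constant rational cycle. So there is a flat class $\epsilon$ such that
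$$[\Omega]-\epsilon\in(E'')^\perp=H'\oplus E''.$$
Subtracting a section of $E''$ from $\Omega$, we may assume that $[\Omega]-\epsilon\in H'$. Then $\nabla_v\Omega\in H'$, and also $\nabla_vE'\subset H'$. Thus with $V=E'\oplus\mathbf C\Omega$ we have $\mathcal A=V\oplus E''$, and (3.5) holds for all $u_1\in V$, $u_2\in E''$.

If one of these products is nonzero, then both of its factors are units. This forces $\dim V=\dim E''=1$, contrary to $g\ge2$. So $V\cdot E''=0$. As functions on the roots of $N$, the elements of $V$ and of $E''$ then have disjoint supports. Since together they span $\mathcal A$, the space $E''$ contains a nonzero function supported at a single root. This is a polynomial of degree $\le g$ which vanishes at the other $g$ roots and at $-1$, which is impossible.

A fixed part would give a nonzero flat section $u$ of $E$, and (3.5) would give $uE\subset\mathbf C\cdot r/w$. Since $E$ contains the unit $1+z$, the element $u$ would be a unit, and again $g=1$. $\square$

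*Proof of Theorem 0.3.* An integral is invariant under translation by $\tau$. By Theorem 3.3 it is constant on the generic fiber of $\mathcal J$, so it is a rational function on $\tilde{\mathcal B}$. If $k$ is odd it is also symmetric in $\alpha$ and $\delta$. Thus it is a rational function on $\mathcal B$. $\square$

**§4. Liouville integrability.** In this section, if $k$ is odd, all forms are restricted to the level sets of $K$. On $\mathcal C$ we consider
$$d\ell=\tfrac12\,d\log(\mu/\bar\mu),\qquad \psi=\frac{1+z}{Kz},\qquad \vartheta=K\,d\psi+c\,\frac{dz}z=-\frac{1-cz}{z^2}\,dz-\frac{2(1+z)}z\,\kappa.$$
We have $\mu\bar\mu=Q$, and $\mu/\bar\mu$ is finite and nonzero at infinity. So $d\ell$ is holomorphic on $\mathcal C$ except for logarithmic poles over $z=0$ and $z=-1$. Differentiating (2.1) gives
$$y\,d\ell=dP-\tfrac12P\,d\log Q=\Theta+\frac{N\,dz}{2z(1+z)}.\tag{4.1}$$
Hence the 2-form $\eta_0=d\ell\wedge\vartheta$ satisfies
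$$y\,\eta_0=dz\wedge\sigma_0-\frac{2(1+z)}z\,\Theta\wedge\kappa,\qquad\text{where}\quad\Theta\wedge\kappa=\sum_{j\ge2}z^j\,dp_j\wedge\kappa.\tag{4.2}$$

**Theorem 4.1.** *If $k$ is odd or $a=(k-1)/2$, then $h$ is Liouville integrable.*

*Proof.* In these cases $c=0$, so $\eta=\eta_0/K=d\ell\wedge d\psi$ is closed. Both factors are holomorphic away from $z=0,-1$, and (4.2) shows that $\eta$ is holomorphic over these two values as well. By (4.2), its pullback $q^*\eta$ along the section $q$ vanishes. We also have $\infty^*\eta=0$: along this section $\mu/\bar\mu=-1$ if $k$ is even, and $\psi=1/K$ is constant if $k$ is odd.

We sum $\eta$ over the points of $\mathcal D(x)$ to obtain a closed rational 2-form
$$\omega=\frac12\sum_{i=1}^g d\log\frac{D(z_i)}{A(z_i)}\wedge d\left(\frac{1+z_i}{Kz_i}\right).\tag{4.3}$$
Modulo products of two differentials of the parameters, $\omega=\sum dz_i\wedge\sigma_0(z_i)/(Ky_i)$. By Lemma 3.1 the $\sigma_0(z_i)$ form a basis of $T^*$. So $\omega$ is nondegenerate, and the level sets of the integrals are Lagrangian.

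For invariance we use Mumford's trace argument [M1]. Over a small open set $U$ of generic points $x$, the function $\theta$ of Lemma 2.3 gives a finite map $\mathcal C\times_SU\to\mathbf P^1\times U$. The trace of $\eta$ under this map is a holomorphic 2-form on $\mathbf P^1\times U$, so it is pulled back from $U$. Comparing its restrictions to $\theta=0$ and $\theta=\infty$, we get from (2.2)
$$h^*\omega+q^*\eta=\omega+\infty^*\eta.$$
Thus $h^*\omega=\omega$. The inverse of $\omega$ is an invariant rational Poisson structure of rank $2g$, with Casimir $K$ if $k$ is odd. The $k-g$ integrals $K,p_2,\dots,p_m$ are in involution. $\square$

**Lemma 4.2.** *Let $k\ge4$ be even, and suppose that $h$ preserves a rational symplectic form $\omega$. Then, after shrinking $S$, there is a nowhere vanishing holomorphic function $\varphi$ on $S$ such that $\varphi\eta_0$ is closed.*

*Proof.* We regard $\omega$ as a form on $\mathcal J$. The polar divisor of $\omega$ and the zero divisor of $\omega^g$ are invariant under translation by $\tau$, so by Theorem 3.3 they do not meet the generic fiber. After shrinking $S$, the form $\omega$ is holomorphic and nondegenerate.

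We first show that the fibers are Lagrangian. They are compact and connected, so the Hamiltonian vector field of a local function on $S$ projects to a vector field $v$ on $S$. Its flow identifies the fibers along $v$ biholomorphically, so $\nabla_vE\subset E$. By (3.4), $\Lambda(w\Theta(v)(1+z)^2u)=0$ for all polynomials $u$ of degree $\le2g-2$. These represent all of $\mathcal A$, since $g\ge2$. So $v=0$, which means that the functions on $S$ are in involution.

Next we subtract from $\omega$ the form pulled back from its restriction to the zero section. The result is still symplectic and invariant, and it vanishes on the zero section. We claim that on $\mathcal J\times_S\mathcal J$
$$\mathrm{sum}^*\omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega.\tag{4.4}$$
Indeed, modulo products of two differentials from $S$, the form $\omega$ is given by a linear map from $T$ to the holomorphic 1-forms on the fiber, and such 1-forms are additive. So the difference of the two sides involves only differentials from $S$. Its coefficients are constant on the compact fibers and vanish on the zero section, which proves (4.4). It follows that $\omega$ is odd under multiplication by $-1$. It also follows from $h^*\omega=\omega$ that $\omega$ pulls back to zero along the section $[\infty-q]$.

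Let $\eta$ be the pullback of $\omega$ under the map $\mathcal C\to\mathcal J$, $e\mapsto[\infty-e]$. It is closed, holomorphic, and odd under $y\mapsto-y$, and $q^*\eta=0$. So we may write
$$y\,\eta=dz\wedge\sigma+\beta,$$
where $\sigma$ is an isomorphism from $T$ to the polynomials of degree $<g$, and $\beta$ is a 2-form on $S$ depending rationally on $z$, with $\beta(-1)=0$. By (4.1), the $dz$-component of $d\ell\wedge\eta$ is
$$\left(\frac{N\beta}{2z(1+z)}-\Theta\wedge\sigma\right)\frac{dz}F.$$
This is a differential on $\mathbf P^1$ with values in $\bigwedge^2T^*$. It is regular away from $0$ and $-1$, because $d\ell$ and $\eta$ are holomorphic there. It is regular at $-1$ because $\beta(-1)=0$, and it has at most a simple pole at $0$. Therefore it vanishes:
$$N\beta=2z(1+z)\,\Theta\wedge\sigma.\tag{4.5}$$

The roots of $N$ are not branch points, so $\beta$ is finite there. Thus $\Theta(v)\sigma(v')=\Theta(v')\sigma(v)$ in $\mathcal A$ for all $v,v'\in T$. For $v'=\partial/\partial p_2$ the element $\Theta(v')=z^2$ is a unit, so $\sigma=u\Theta$ for some $u\in\mathcal A$. Since $\deg\sigma<g$, we have $\Lambda(u\Theta(v))=0$ for all $v$, and Lemma 3.1 gives $u=\varphi r$ for a scalar $\varphi\neq0$. Hence $\sigma=\varphi\sigma_0$. Finally, (4.5) and (4.2) give $\eta=\varphi\eta_0$. $\square$

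**Lemma 4.3.** *If $k\ge4$ is even and $c\ne0$, there is no such function $\varphi$.*

*Proof.* Suppose there is, and put $\gamma=d\log\varphi$. Then $\gamma\wedge\eta_0-d\ell\wedge d\vartheta=0$, where $d\vartheta=2z^{-2}dz\wedge\kappa$. By (4.1) and (4.2), the $dz$-component of this equation is
$$\sigma_0\wedge\gamma+2\sum_{j=2}^gz^{j-2}\,dp_j\wedge\kappa=0.\tag{4.6}$$
Write $\sigma_0=\sum\zeta_jz^j$. From (3.1) and (3.3),
$$\zeta_0\equiv dp_2\pmod\kappa,\qquad \zeta_{g-1}=-c\,dp_g+(c+1)p_g\kappa.$$
The coefficient of $z^{g-1}$ in (4.6) shows that $\gamma=f\zeta_{g-1}$ for some function $f$. The constant coefficient then gives
$$f\,\zeta_0\wedge\zeta_{g-1}+2\,dp_2\wedge\kappa=0,\tag{4.7}$$
so $f\ne0$. If $g\ge3$, we take the wedge product of (4.7) with $\kappa$ and find $cf\,dp_2\wedge dp_g\wedge\kappa=0$, a contradiction.

There remains $k=4$, where $p_1=K+(c+5)/2$. Put
$$e=(c-3)K-\tfrac12(c+3)(c+5),\qquad\Delta=(3c-1)p_2+ce.$$
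Then $\zeta_0=dp_2-(4p_2+e)\kappa$ and $\zeta_0\wedge\zeta_1=-\Delta\,dp_2\wedge\kappa$. So (4.7) gives $f=2/\Delta$, that is,
$$\gamma=-\frac{2c}\Delta\,dp_2+\frac{(c+1)p_2}{K\Delta}\,dK.$$
The condition $d\gamma=0$ reads $2c^2(c-3)K=c(c+1)e$. Since $c\ne0$, this says that
$$(c-1)(c-3)K+\tfrac12(c+1)(c+3)(c+5)=0$$
identically in $K$. The two coefficients have no common zero. $\square$

*Proof of Theorem 0.1.* Theorem 4.1 gives the positive cases. Let $k\ge4$ be even and $a\ne(k-1)/2$. By Lemmas 4.2 and 4.3 there is no invariant rational symplectic form. If $h$ were Liouville integrable with a bracket of rank $2n$, then Theorem 0.3 would give $k-n\le k/2$, so the bracket would be symplectic. $\square$

*Remark.* Eliminating $a$ from (0.1) gives a recurrence of order $k+1$, which corresponds to the map $(a,x)\mapsto(a,h(x))$. It is a reduction of the discrete Lotka–Volterra equation, and Poisson brackets for such reductions are given in [TKQ2]. This larger map is Liouville integrable for even $k$ too. Indeed, $p_1$ is now a free parameter, and on each level set of $K$ the proof of Theorem 4.1 applies to
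$$\frac{dz}z\wedge d\ell=\sum_{j=1}^g\frac{z^{j-1}dz}y\wedge dp_j.$$
The Casimir is $K$ rather than $a$, so this bracket does not restrict to the phase space of $h$.

**§5. Positive solutions.** Let $a\ge0$. Then $h$ is a diffeomorphism of $\mathbf R^k_{>0}\subset X$, and $M_x\in\mathcal M^0$ for all positive $x$ by Lemma 1.4. Let $Y$ be a nonempty fiber of $\mathbf R^k_{>0}\to\tilde{\mathcal B}$. It is compact, because $K\ge\max(x_j,1/x_j)$ for each $j$.

**Lemma 5.1.** *The polynomial $F$ is not a square and has degree $\ge2g+1$. The set $\{F\ge0\}$ has exactly $g$ compact components $I_1<\cdots<I_g$ contained in $(0,\infty)$. Each is a double root of $F$ or an interval between consecutive simple roots. If $O_i$ is the real part of the curve (2.1) over $I_i$, then Lemma 2.2 identifies $Y$ with $O_1\times\cdots\times O_g$.*

*Proof.* Take $x\in Y$. We have $A(z_i)D(z_i)=Q(z_i)>0$, so $P(z_i)$ has the sign of $A(z_i)$. By Lemma 1.4, $P$ vanishes somewhere between $z_i$ and $z_{i+1}$, and $F<0$ at that point. So the components $I_i$ of $\{F\ge0\}$ containing the $z_i$ are distinct. Let $O_i$ be the component of the real affine curve through $(z_i,\mu_i)$. It projects onto $I_i$.

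The set of points of $\prod O_i$ which come from $Y$ is nonempty and compact. It is also open. For a nearby point gives a nearby real matrix in $\mathcal M$ by Lemma 2.2, and thus a nearby real $x$ by Lemma 1.3. So this set is all of $\prod O_i$. In particular each $I_i$ is compact, and it lies in $(0,\infty)$ by Lemma 1.4.

Now we count the roots of $F$ with multiplicity. Each $I_i$ contains a positive even number of them. Since $F(0)=1$, an odd number lie between $0$ and $I_1$. But $\deg F\le2g+2$. So there are exactly two roots in each $I_i$, one simple root $e_0$ between $0$ and $I_1$, and at most one other. This proves the statements about $F$. It also shows that every point of $Y$ leads to the same intervals, so $Y=\prod O_i$. $\square$

**Lemma 5.2.** *The set $Y$ is a real-analytic torus on which $h^2$ is conjugate to a rotation. If $k$ is even, or if $\alpha=\delta$, the same holds for $h$.*

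*Proof.* Let $g'$ of the $O_i$ be circles; the others are points. The surface $\Gamma$ has genus $g'$, and these circles form half of a canonical homology basis. The holomorphic differentials $\omega_j$ normalized on them are real, so the Abel map sends $Y$ to the subtorus $\mathbf R^{g'}/\mathbf Z^{g'}$ of the Jacobian.

Each $\mathcal D(x)$ consists of $g'$ points with distinct $z$-coordinates, so it is nonspecial. Hence the Abel map is an injective immersion on $Y$, and therefore a diffeomorphism onto $\mathbf R^{g'}/\mathbf Z^{g'}$. By Lemma 2.3, $h^2$ becomes translation by $[\bar q-q]$. If $k$ is even or $\alpha=\delta$, then $h$ preserves $Y$ and becomes translation by $[\infty-q]$. $\square$

Over $S$ we have $g'=g$. The rotation vector of $h^2$ has components $\rho_j=\int_q^{\bar q}\omega_j$, where we integrate along the real arc through the branch point $e_0$.

To see how $\rho$ varies we use a theorem of André [A, Theorem 3]. It concerns an abelian scheme with no fixed part over any finite cover, and a section whose multiples are Zariski dense. It states that the subgroup of the algebraic monodromy group of the logarithm of the section which fixes all periods is the full group $\mathbf C^{2g}$ of translations. For $k\ge4$ it applies to $\tau$ by Theorem 3.3. In dual form it says that the Zariski closure of the monodromy group of $H_1(\Gamma-\{q,\bar q\},\mathbf C)$ contains all maps
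$$\gamma\mapsto\gamma+\chi(\gamma)\,\gamma_q,\qquad\chi\in H^1(\Gamma,\mathbf C),\tag{5.1}$$
where $\gamma_q$ is a small loop around $q$.

**Lemma 5.3.** *If $k\ge4$, the map $b\mapsto\rho$ is a submersion outside a nowhere dense real-analytic set.*

*Proof.* Let $\Omega\in\mathcal A$ have residues $\pm1$ and zero periods on the $O_i$. By reciprocity its periods on the dual cycles are $\pm2\pi i\rho_j$. So $\partial_v\rho_j$ is a nonzero constant times $\langle\nabla_v\Omega,\omega_j\rangle$. For $u\in\mathcal A$, let $\mathcal R(u)$ be the determinant of the bilinear form
$$T\times E\ni(v,u_2)\mapsto\Lambda\bigl(w\,\Theta(v)\,u\,u_2\bigr).$$
By Lemma 3.2, $\rho$ is a submersion wherever $\mathcal R(\Omega)\ne0$. The homogeneous polynomial $\mathcal R$ is not zero. Indeed, for $u=r/w$, Lemma 3.1 shows that any $u_2$ in the kernel of the form is a constant, and $E$ contains no nonzero constants.

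Suppose that $\mathcal R(\Omega)=0$ on an open subset of $S(\mathbf R)$. The line $\mathbf C\Omega$ is the annihilator of the cycles $O_1,\dots,O_g$. It is spanned by the vector of maximal minors of their $g\times(g+1)$ period matrix, and this vector depends polynomially on the cycles. By analytic continuation, $\mathcal R$ vanishes on this vector after we apply any monodromy transformation to the $O_i$. The same then holds for the transformations (5.1). So $\mathcal R$ vanishes on the affine hyperplane $\Omega+E$, and by homogeneity it vanishes identically. This is a contradiction. $\square$

*Proof of Theorem 0.4.* A level set of $(K,p_2,\dots,p_m)$ is a single fiber $Y$ if $k$ is even or $\alpha=\delta$. Otherwise it consists of two fibers which are interchanged by $h$. So Lemma 5.2 gives the description of the level sets and the quasi-periodicity.

Now let $k\ge4$. The points of $\mathbf R^k_{>0}$ lying over $S$ form the complement of a proper algebraic subset, and there $x\mapsto b$ is a submersion. By Lemma 5.3, $x\mapsto\rho$ is a submersion on a dense open set of full measure. Thus $\rho$ is rational for a dense set of $x$, and these points are periodic. For almost every $x$ the numbers $1,\rho_1,\dots,\rho_g$ are linearly independent over $\mathbf Q$, and then the orbit of $x$ is dense in its level set by Kronecker's theorem. $\square$
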